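\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\h}{\hbar}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\Ham}{\mathbb{H}}
\newcommand{\Hamp}{\mathbb{H}^{\perp}}
\newcommand{\Good}[1]{#1\text{-}\mathsf{good}}
\newcommand{\Qcoh}{\mathsf{Qcoh}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Supp}{Supp}
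\DeclareMathOperator{\Ind}{Ind}

\title[Kashiwara's Equivalence for Quantized Symplectic Varieties]{A Short Proof of Kashiwara's Equivalence for Quantized Symplectic Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bellamy, Dodd, McGerty and Nevins proved an analogue of Kashiwara's equivalence for quantized symplectic varieties with elliptic $\Gm$-action, and deduced a categorical cell decomposition. We give a short proof of both theorems. For reasons of weight, a module supported on a closed attracting cell has a lattice whose classical limit carries a flat, locally nilpotent connection along the null foliation. The equivalence then follows from Taylor's formula and the Poincar\'e lemma for polynomials. No normal form theorem and no classification of quantizations is used.
\end{abstract}

\maketitle

\section{Introduction}

Kashiwara's equivalence identifies the $\mathcal D$-modules supported on a smooth closed subvariety with the $\mathcal D$-modules on that subvariety; see Hotta, Takeuchi and Tanisaki \cite[\S1.6]{HTT}. Many algebras in representation theory localize to symplectic varieties that are not cotangent bundles; see Kashiwara and Rouquier \cite{KR} and Braden, Proudfoot and Webster \cite{BPW}. Bellamy, Dodd, McGerty and Nevins \cite{BDMN} found an analogue of the equivalence in this setting. They used it to cut the category of modules into pieces indexed by Bia\l ynicki-Birula cells.

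This paper proves those two theorems again, in their original generality and without using any result of \cite{BDMN}. The original proof puts first the symplectic form, and then its quantization, into product form on the formal neighborhood of a cell. The proof given here needs neither step.

Sections \ref{intro:geometry}--\ref{intro:kashiwara} state the results and describe the argument. Section \ref{intro:other} compares it with earlier work.

\subsection{Elliptic Actions and Coisotropic Cells}\label{intro:geometry}
Let $(\X,\omega)$ be a smooth, connected, quasi-projective symplectic variety over $\C$. A $\Gm$-action on $\X$ is \emph{elliptic} if $\omega$ has weight $l>0$ and $\lim_{t\to\infty}t\cdot x$ exists for all $x\in\X$. Fix such an action. The \emph{cell} attached to a connected component $Y_i$ of $\X^{\Gm}$ is the set $C_i$ of points whose limit lies in $Y_i$.

\begin{thm}[Theorem \ref{thm:geometry}]\label{main:geometry}
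Each cell $C_i$ is smooth and coisotropic. It is an equivariant affine bundle $\pi_i\colon C_i\to S_i$ over a symplectic variety $S_i$ with elliptic action, and $\pi_i^*\omega_{S_i}=\omega|_{C_i}$.
\end{thm}

\subsection{The Cell Decomposition of the Module Category}\label{intro:cells}
Let $\cA$ be an equivariant deformation quantization of $\X$, and put $\cW=\cA[\h^{-1}]$. Write $\Good{\cW}$ for the category of good equivariant $\cW$-modules and $\Qcoh(\cW)$ for its ind-category. A subscript denotes a support condition. Number the cells in any way that makes each $C_{\geq i}=\bigcup_{j\geq i}C_j$ closed.

\begin{thm}[Theorem \ref{thm:cells}]\label{main:cells}
The categories $\Qcoh(\cW)_{C_{\geq i}}$ form a filtration of $\Qcoh(\cW)$ by localizing subcategories. There are quantizations $\cW_{S_i}$ of the $S_i$ and equivalences
\[
\Qcoh(\cW)_{C_{\geq i}}\big/\Qcoh(\cW)_{C_{>i}}\simeq\Qcoh(\cW_{S_i}).
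\]
\end{thm}

\subsection{The Symplectic Form of Kashiwara's Equivalence}\label{intro:kashiwara}
Let $C$ be a closed cell, with reduction $\pi\colon C\to S$. The sections of $\cA$ of negative weight generate a left ideal $\cJ$ that quantizes the ideal of $C$. Put
\[
\cW_S=\pi_*\mathcal{E}nd_{\cA}(\cA/\cJ)^{\mathrm{opp}}[\h^{-1}],\qquad
\Ham(\sM)=\pi_*\mathcal{H}om_{\cA}(\cA/\cJ,\sM).
\]

\begin{thm}[Theorem \ref{thm:kashiwara}]\label{main:kashiwara}
The sheaf $\cW_S$ is a quantization of $S$, and:
\begin{enumerate}
\item $\Ham$ gives exact equivalences $\Good{\cW}_C\simeq\Good{\cW_S}$ and $\Qcoh(\cW)_C\simeq\Qcoh(\cW_S)$.
\item A good module $\sM$ supported on $C$ is holonomic, or regular holonomic, if and only if $\Ham(\sM)$ is.
\end{enumerate}
\end{thm}

Here is the argument when $\h$ has weight $l$. Locally $C=S\times\mathbb A^m$, with coordinates $z_i$ on the second factor. The ideal $\cJ$ has generators $w_i$ of negative weight whose Hamiltonian vector fields restrict to $\partial/\partial z_i$ on $C$.
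\begin{itemize}
\item The weights of a lattice supported on $C$ are bounded below. We may therefore enlarge it to a lattice $\sL$ preserved by the operators $\h^{-1}w_i$.
\item These operators induce a flat, locally nilpotent connection on $\sL/\h\sL$ along the fibers of $\pi$. By Taylor's formula, $\sL/\h\sL$ is the pullback of its sheaf of horizontal sections.
\item By the Poincar\'e lemma, horizontal sections lift to sections of $\sL$ killed by $\cJ$.
\end{itemize}
Thus $\pi^*(\Ham(\sL)/\h\Ham(\sL))\cong\sL/\h\sL$. This one isomorphism gives the quantization of $S$, the equivalence and the behavior of supports.

\subsection{Relation to Earlier Work}\label{intro:other}
The three theorems above are Theorems 1.2, 1.5 and 1.7 of \cite{BDMN}. We know of no other proof of the last two; the sequel \cite{BDMN2} takes the equivalence as an input. The original proof of Theorem \ref{main:kashiwara} uses Knop's formal Darboux--Weinstein theorem, an extension to formal schemes of the Bezrukavnikov--Kaledin classification of quantizations \cite{BK}, and Artin--Rees properties of two completions of $\cA$ along $C$. It concludes with a computation of Ext groups and an induction on projective dimension. None of these appears below.

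We keep the following from \cite{BDMN}: the definitions of $S$, $\cJ$ and $\Ham$; the use of dual coordinates $w_i,z_i$; the successive approximation showing that the $w_i$ generate $\cJ$; and the observation that weights are bounded below, both in a lattice supported on $C$ and in local cohomology along $C$. Section \ref{sec:restriction} is a shortened version of their \v Cech argument. The vanishing used there is proved by Serre's descending induction \cite{Serre}.

Lattices preserved by $\h^{-1}\cJ$ come from the theory of regular singularities along an involutive submanifold, due to Kashiwara and Oshima \cite{KO}. The connection on their classical limit is a familiar tool in that theory. In the analytic setting, D'Agnolo and Polesello \cite[Theorem 4.4]{DP} describe the modules with such a lattice in terms of the symplectic reduction. The introduction of \cite{BDMN} contrasts this regularity condition with a support condition. Our starting point is that for a cell the support condition implies regularity directly (Lemma \ref{lem:adapted}).

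The Taylor expansion in Proposition \ref{prop:key} is the classical description of modules over a Weyl algebra on which the derivatives act locally nilpotently. Lifting invariants by means of a classical cohomology vanishing is the method of Gan and Ginzburg \cite{GG} for Skryabin's equivalence \cite{Sk}. The Koszul argument in Lemma \ref{lem:J} is standard in quantum Hamiltonian reduction.

We do not revisit the finer description of $S$ and $\cW_S$ in \cite{BDMN}, or the applications to derived categories and their invariants. The theorems above do not depend on them.

\subsection{Outline}
Section \ref{sec:geometry} constructs $S$ and local coordinates. Section \ref{sec:DQ} recalls the basic facts on coherent modules and treats restriction to an open union of cells. Section \ref{sec:QCR} proves Theorem \ref{main:kashiwara}, and does not use Section \ref{sec:restriction}. Section \ref{sec:cells} deduces Theorem \ref{main:cells}.

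\subsection{Conventions}
``Stable'' means $\Gm$-stable. We let $\Gm$ act on functions by $(t\cdot f)(x)=f(t^{-1}x)$, and we also call weights \emph{degrees}. The Poisson bracket has degree $-l$. A point of a stable affine open set $V$ has its limit in $V$ exactly when all functions on $V$ of negative degree vanish at it. A bar denotes reduction modulo $\h$. Sheaves supported on a closed subset are also regarded as sheaves on that subset.

\section{The Geometry of a Cell}\label{sec:geometry}

We use two classical results. By Sumihiro \cite{Su}, $\X$ is covered by stable affine open sets, and it embeds equivariantly as a locally closed subvariety of the projective space of a representation. By Bia\l ynicki-Birula \cite[Theorem 4.1]{BB}, each cell $C$ is smooth and locally closed, and the limit map $\rho\colon C\to Y$ onto its fixed locus is a morphism. Locally on $Y$, it is equivariantly the projection from the product of $Y$ with a representation of negative weights. For $y\in Y$, the space $T_yC$ is the part of $T_y\X$ of weight $\leq0$.

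\subsection{The Reduction}
Locally, $\rho_*\cO_C$ is a polynomial algebra over $\cO_Y$ on generators of positive degree. Let $S$ be the relative spectrum of the subalgebra generated by the sections of degree $\leq l$, and let $\pi\colon C\to S$ be the natural map. Let $z_1,\dots,z_m$ be the local generators of degree greater than $l$. Then $S$ is smooth and, locally on $Y$,
\begin{equation}\label{eq:poly}
\pi_*\cO_C=\cO_S[z_1,\dots,z_m],\qquad \deg z_i=l+d_i,\quad d_i>0.
\end{equation}

\begin{thm}\label{thm:geometry}
\mbox{}
\begin{enumerate}
\item The cells can be numbered so that each $C_{\geq i}$ is closed.
\item Each cell $C$ is coisotropic, and $\pi_*\cO_C$ has $\cO_S$ as its subalgebra of invariants for the Hamiltonian vector fields of the ideal of $C$. The induced bracket on $S$ comes from a symplectic form $\omega_S$ with $\pi^*\omega_S=\omega|_C$. The action on $S$ is elliptic.
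\end{enumerate}
\end{thm}

\subsection{Charts}
The proof rests on the following choice of coordinates.

\begin{lemma}\label{lem:chart}
Suppose $C$ is closed. Each $y\in Y$ has a stable affine neighborhood $V$, with coordinate ring $R$, such that:
\begin{enumerate}
\item $C\cap V=\rho^{-1}(Y\cap V)$, and \eqref{eq:poly} holds over $Y\cap V$.
\item $C$ has codimension $m$, and the ideal $I\subset R$ of $C\cap V$ is generated by homogeneous elements $w_1,\dots,w_m$ with $\deg w_i=-d_i$.
\item The derivation $\{w_i,-\}$ preserves $I$ and induces $\partial/\partial z_i$ on $R/I$.
\end{enumerate}
\end{lemma}

We call such a $V$ a \emph{chart}.

\begin{proof}
Start with any stable affine neighborhood $V$. A closed stable subset that misses $y$ can be removed by inverting a homogeneous function that is nonzero at $y$. Such a function has degree zero, because $y$ is fixed. We shrink $V$ in this way whenever necessary.

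Arrange that $V^{\Gm}=Y\cap V$ and that $\rho$ is trivial over this set. Since $V$ is open and stable, $\rho^{-1}(Y\cap V)$ is the set of points of $V$ with a limit in $V$. It is therefore closed in $V$. It is also open in the irreducible variety $C$, so it equals $C\cap V$. This proves (1), and shows that $I$ contains all functions of negative degree.

Lift the $z_i$ to homogeneous elements of $R$. Their differentials are a basis of the part of $T_y^*\X$ of degree $>l$. The Poisson form pairs this part perfectly with the part of negative degree, which is the conormal space of $C$. So we can choose $w_i\in R$ of degree $-d_i$ whose differentials are a basis of the conormal space. After shrinking $V$, they generate $I$, and the matrix $G=(\{w_i,z_j\})$ is invertible.

The entries of $G$ have degrees $d_j-d_i$. Replacing $w_i$ by $\sum_k(G^{-1})_{ik}w_k$ therefore preserves degrees, and it gives $\{w_i,z_j\}\equiv\delta_{ij}\pmod I$. If $\deg f\leq l$, then $\{w_i,f\}$ has negative degree and lies in $I$. Hence $\{w_i,-\}$ preserves $I$, and the induced derivation of $R/I$ kills $\cO_S$. This proves (3).
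\end{proof}

\subsection{Proof of Theorem \ref{thm:geometry}}
(1) Embed $\X$ equivariantly in $\mathbb P(E)$. Let $\mu(x)$ be the largest weight occurring in a vector that represents $x$. Then $\mu$ is constant on cells, and each set $\{\mu\leq a\}$ is closed. On $\{\mu=a\}$ the limit map is the projection to the weight space $E_a$. It is continuous there, so each cell in this set is closed in it. Now number the cells by decreasing $\mu$.

(2) An open union of cells again satisfies our hypotheses, so by (1) we may assume that $C$ is closed. Lemma \ref{lem:chart}(3) shows that $C$ is coisotropic and that the invariants are $\cO_S$. Hence $\cO_S$ inherits a Poisson bracket of degree $-l$. For $x\in C$, the Hamiltonian vectors of the $w_i$ span $(T_xC)^\perp$, and by the lemma they span $\ker d\pi$. Thus $T_{\pi(x)}S=T_xC/(T_xC)^\perp$. By linear symplectic reduction, the bracket on $S$ is nondegenerate and its symplectic form pulls back to $\omega|_C$. Limits exist in $S$ because $\pi$ is equivariant and surjective.\qed

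\section{Modules over a Deformation Quantization}\label{sec:DQ}

\subsection{Lattices and Good Modules}\label{sec:basics}
Let $\h$ have weight $e$, a positive divisor of $l$, and put $\epsilon=\h^{l/e}$. This covers both normalizations used in \cite{BDMN}, namely $e=l$ and $e=1$.

An \emph{equivariant deformation quantization} of $\X$ is an equivariant sheaf $\cA$ of $\C[\![\h]\!]$-algebras, $\h$-complete and without $\h$-torsion, with $\ol\cA=\cO_\X$. One requires that $[\cA,\cA]\subseteq\epsilon\cA$ and that
\[
\langle a,b\rangle:=\epsilon^{-1}[a,b]
\]
reduce to the Poisson bracket. For $\cA$ and for its coherent modules, equivariance includes rationality of the action modulo each power of $\h$.

A \emph{lattice} is an equivariant coherent $\cA$-module without $\h$-torsion. A \emph{good} $\cW$-module is one of the form $\sL[\h^{-1}]$ with $\sL$ a lattice, and morphisms of good modules are equivariant. A good module is \emph{holonomic} if it is zero or its support has dimension $\frac12\dim\X$. It is \emph{regular holonomic} if, in addition, it has a lattice $\sL$ such that $\ol\sL$ is killed by the radical ideal of its support. We call such a lattice \emph{reduced}. For closed stable $Z$, we put $\Qcoh(\cW)_Z=\Ind(\Good{\cW}_Z)$.

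We use the following general facts on formal deformations, from Kashiwara and Schapira \cite[Theorem 1.2.5]{KS}. The sheaf of rings $\cA$ is Noetherian. An $\cA$-module $\sL$ is coherent if and only if it is $\h$-complete and each $\h^k\sL/\h^{k+1}\sL$ is $\cO_\X$-coherent. Coherent modules have no higher cohomology on affine open sets.

\begin{lemma}\label{lem:basic}
Let $\sL$ be a lattice and $V$ an affine open set.
\begin{enumerate}
\item $\Gamma(V,\sL)$ is $\h$-complete, with reduction $\Gamma(V,\ol\sL)$. If $V$ is stable, homogeneous sections of $\ol\sL$ over $V$ lift to homogeneous sections of $\sL$.
\item $\Supp\sL[\h^{-1}]=\Supp\sL=\Supp\ol\sL$.
\item A map from a coherent module to $\sL$ is surjective, or bijective, if its reduction is.
\end{enumerate}
\end{lemma}

\begin{proof}
By the vanishing of $H^1$, we have $\Gamma(V,\sL)/\h^k\Gamma(V,\sL)=\Gamma(V,\sL/\h^k\sL)$. For stable $V$, the transition maps are surjections of rational representations, so they are surjective on weight spaces. This gives (1). A coherent module with zero reduction vanishes, by completeness. This gives (2). For (3), apply the same fact to the cokernel, and then to the kernel, whose reduction injects into that of the source because $\sL$ has no $\h$-torsion.
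\end{proof}

\subsection{Restriction to an Open Union of Cells}\label{sec:restriction}

\begin{thm}\label{thm:restriction}
Let $Z$ be a closed union of cells and $U=\X\smallsetminus Z$. Restriction induces an equivalence $\Good{\cW}/\Good{\cW}_Z\simeq\Good{\cW_U}$.
\end{thm}

We begin with a local statement. Let $V$ be a chart for a closed cell $C$. Let $Y'\subseteq Y\cap V$ be closed, and put $Z'=\rho^{-1}(Y')$ and $V'=V\smallsetminus Z'$. Choose homogeneous generators $g_1,\dots,g_p,u_1,\dots,u_q$ of the algebra $R$ with
\[
\deg g_j\leq0\leq\deg u_k,\qquad Z'=\{g_1=\dots=g_p=0\}.
\]
To obtain them, take any homogeneous generators, and let the $g_j$ be those of negative degree together with degree zero equations for $Y'$. Lift the $g_j$ to homogeneous sections of $\cA$, denoted by the same letters. The lift of $g_j$ is invertible on $V_{g_j}$.

\begin{lemma}\label{lem:extend}
Let $g$ be one of the $g_j$.
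\begin{enumerate}
\item If $\sK$ is a lattice on $V'$ and $s\in\Gamma(V',\ol\sK)$ is homogeneous, then some $g^as$ lifts to a homogeneous section of $\sK$ over $V'$.
\item If $\sL$ is a lattice on $V$ and $s\in\Gamma(V',\sL)$ is homogeneous, then some $g^as$ extends to a homogeneous section over $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be a finitely generated graded $R$-module. Each element of the local cohomology $H^i_{Z'}(F)$ is killed by a power of $g$. We claim that $H^i_{Z'}(F)$ also vanishes in all sufficiently negative degrees. To see this, regard $F$ as a module over the polynomial ring on the symbols $g_j,u_k$. For that ring itself the only local cohomology is $H^p$. It is spanned by monomials $g^{-\alpha}u^\beta$ with all $\alpha_j>0$, and these have degree $\geq0$. For general $F$, write $F$ as a quotient of a finite graded free module and use descending induction on $i$.

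In case (1), let $K^\bullet$ be the \v Cech complex of $\sK$ for the cover $\{V_{g_j}\}$ of $V'$. In case (2), let $K^\bullet$ be the \v Cech complex of $\sL|_{V'}$, shifted by one and augmented by $K^0=\Gamma(V,\sL)$. In both cases keep only finite sums of homogeneous cochains. The obstruction to lifting or extending $s$ is a homogeneous class in $H^1(K^\bullet)$, so it suffices to show that such a class is killed by a power of $g$.

By Lemma \ref{lem:basic}(1), the group $H^1(K^\bullet/\h K^\bullet)$ is $H^2_{Z'}(F)$ in case (1), where $F$ is a finitely generated graded module extending $\ol\sK$. In case (2) it is $H^1_{Z'}(\Gamma(V,\ol\sL))$. Hence a $1$-cocycle $x$ of degree $n$ satisfies
\[
g^ax=dy+\h x'
\]
for some $a\geq0$, where $y$ is homogeneous and $x'$ is a homogeneous cocycle of degree at most $n-e$. When $n$ is sufficiently negative we may take $a=0$. Repeat with $x'$, and so on. Only finitely many steps need a power of $g$, and the resulting series of cochains converges $\h$-adically. So a power of $g$ times $x$ is a coboundary.
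\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:restriction}]
We first prove two assertions.
\begin{enumerate}
\item[(a)] If $\sL$ is a lattice on $\X$, every equivariant coherent submodule of $\sL|_U$ extends to one of $\sL$.
\item[(b)] Every lattice on $U$ extends to a lattice on $\X$.
\end{enumerate}
By Theorem \ref{thm:geometry}(1), we can remove the cells of $Z$ one at a time, each being closed when it is removed. So assume that $Z=C$ is a closed cell. Cover $C$ by finitely many charts and adjoin them to $U$ one at a time. By Lemma \ref{lem:chart}(1), each new chart $V$ meets the previous union in a set $V'$ of the form above. Since sheaves glue, it suffices to prove (a) and (b) for $V'\subseteq V$.

Let $\sK$ be a lattice on $V'$. As $V'$ is quasi-affine, $\ol\sK$ is generated by finitely many homogeneous sections $s_i$. The sections $g_j^as_i$, for all $i$ and $j$, still generate it. By Lemmas \ref{lem:extend}(1) and \ref{lem:basic}(3), $\sK$ itself is generated by finitely many homogeneous sections. If $\sK\subseteq\sL|_{V'}$, we multiply these generators by powers of the $g_j$ in the same way, so that they extend to $V$ by Lemma \ref{lem:extend}(2). The extensions generate the submodule required in (a). For (b), write $\sK$ as a quotient of a finite graded free module. Extend the kernel to $V$ by (a), form the quotient, and divide by its $\h$-torsion.

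Restriction is exact with kernel $\Good{\cW}_Z$, so the induced functor is faithful. It is essentially surjective by (b). Finally, let $\phi\colon\sM|_U\to\sM'|_U$ be a morphism. Choose lattices $\sL\subset\sM$ and $\sL'\subset\sM'$ with $\phi(\sL|_U)\subseteq\sL'|_U$. By (a), the graph of $\phi$ extends to a lattice $\sK\subseteq\sL\oplus\sL'$. The first arrow in $\sM\leftarrow\sK[\h^{-1}]\to\sM'$ is an isomorphism on $U$. This diagram is therefore a morphism in the quotient category, and it restricts to $\phi$.
\end{proof}

\section{Quantum Reduction along a Closed Cell}\label{sec:QCR}

Throughout this section $C$ is a closed cell. On each chart we lift the functions $w_i$ of Lemma \ref{lem:chart} to homogeneous sections of $\cA$, again written $w_i$.

\subsection{The Reduction Functors}

\begin{lemma}\label{lem:J}
There is an equivariant left ideal $\cJ\subseteq\cA$ that equals $\cA$ off $C$ and equals $\sum_i\cA w_i$ on each chart. Every homogeneous section of negative degree over a chart $V$ lies in $\sum_i\Gamma(V,\cA)w_i$. The quotient $\cQ=\cA/\cJ$ is a lattice with $\ol\cQ=\cO_C$.
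\end{lemma}

\begin{proof}
Let $V_1$ be the intersection of $V$ with a chart, possibly $V$ itself. Let $a\in\Gamma(V_1,\cA)$ have negative degree. Points of $C\cap V_1$ have their limits in $V_1$, so $\ol a$ vanishes on $C$. Thus $a=\sum a_iw_i+\h a'$, where $a'$ is homogeneous of smaller degree. Iterating and using completeness gives $a\in\sum\Gamma(V_1,\cA)w_i$. In particular the ideals $\sum\cA w_i$ agree on overlaps. Off $C$, some $w_i$ is locally invertible. So $\cJ$ is well defined, and $\ol\cQ=\cO_C$.

It remains to show that $\cJ\cap\h\cA=\h\cJ$ in the stalk at a point of $C$. There the $\ol w_i$ form a regular sequence. If $\sum a_iw_i\in\h\cA$, we can therefore write $a_i\equiv\sum_jb_{ij}w_j\pmod\h$ with $b_{ij}=-b_{ji}$. Then
\[
\sum_ia_iw_i\equiv\epsilon\sum_{i<j}b_{ij}\langle w_j,w_i\rangle\pmod{\h\cJ}.
\]
The right side lies in $\h\cJ$, because $\langle w_j,w_i\rangle$ has negative degree.
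\end{proof}

Put $\cB=\pi_*\mathcal{E}nd_\cA(\cQ)^{\mathrm{opp}}$ and $\cW_S=\cB[\h^{-1}]$. Define adjoint functors between $\cA$-modules supported on $C$ and $\cB$-modules by
\[
\Ham(\sM)=\pi_*\mathcal{H}om_\cA(\cQ,\sM),\qquad
\Hamp(\sN)=\cQ\otimes_{\pi^{-1}\cB}\pi^{-1}\sN.
\]
Thus $\Ham(\sM)$ consists of the sections of $\pi_*\sM$ killed by $\cJ$, and $\cB=\Ham(\cQ)$. Locally on $C$, a section of $\cB$ is represented by some $a\in\cA$ with $\cJ a\subseteq\cJ$, and it acts on $\Ham(\sM)$ as $a$ does. Both functors commute with inverting $\h$.

\begin{thm}\label{thm:kashiwara}
\mbox{}
\begin{enumerate}
\item $\cB$ is an equivariant deformation quantization of $S$.
\item $\Ham$ and $\Hamp$ are exact, mutually quasi-inverse equivalences between $\Good{\cW}_C$ and $\Good{\cW_S}$. They induce $\Qcoh(\cW)_C\simeq\Qcoh(\cW_S)$.
\item For $\sM\in\Good{\cW}_C$ we have $\Supp\sM=\pi^{-1}(\Supp\Ham(\sM))$. Both functors preserve holonomic modules and regular holonomic modules.
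\end{enumerate}
\end{thm}

The proof is given in Section \ref{sec:proof}.

\subsection{Adapted Lattices}
On a chart, put $\partial_i=\epsilon^{-1}w_i$. This section of $\cW$ has negative degree, and
\begin{equation}\label{eq:leibniz}
\partial_ia=a\partial_i+\langle w_i,a\rangle\qquad(a\in\cA).
\end{equation}

\begin{defn}
A lattice $\sL$ supported on $C$ is \emph{adapted} if $\cJ\sL\subseteq\epsilon\sL$. Equivalently, the $\partial_i$ preserve $\sL$ on each chart.
\end{defn}

The lattice $\cQ$ is adapted, by \eqref{eq:leibniz} and because $\partial_i$ kills its generator.

\begin{lemma}\label{lem:adapted}
Every good module supported on $C$ has an adapted lattice.
\end{lemma}

\begin{proof}
Let $\sL_0$ be any lattice, and put $\sL_{k+1}=\sL_k+\epsilon^{-1}\cJ\sL_k$. It suffices to show that this is a sequence of lattices which stabilizes on each chart $V$.

The graded $R$-module $\Gamma(V,\ol{\sL_0})$ is finitely generated and killed by a power of $I$. Since $R/I$ has no negative degrees, this module vanishes below some degree $N$. A homogeneous section of $\sL_0$ over $V$ of degree less than $N$ is then divisible by every power of $\h$, so it is zero.

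Choose finitely many homogeneous generators $s_j$ of $\sL_0|_V$. By \eqref{eq:leibniz}, $\sL_k|_V$ is generated by the sections
\[
\partial_{i_1}\cdots\partial_{i_r}s_j=\epsilon^{-r}w_{i_1}\cdots w_{i_r}s_j,\qquad r\leq k.
\]
The section $w_{i_1}\cdots w_{i_r}s_j$ of $\sL_0$ has degree at most $\deg s_j-r$, so it vanishes for large $r$.
\end{proof}

\subsection{Horizontal Sections}
If $\sL$ is adapted, then $\ol\sL$ is a coherent $\cO_C$-module. The next proposition is the main step.

\begin{prop}\label{prop:key}
Let $\sL$ be an adapted lattice and $\sN=\Ham(\sL)$. Then $\sN$ is $\h$-complete and has no $\h$-torsion. Its reduction $\ol\sN$ is a coherent $\cO_S$-submodule of $\pi_*\ol\sL$, and the natural map
\begin{equation}\label{eq:key}
\pi^*\ol\sN\longrightarrow\ol\sL
\end{equation}
is an isomorphism. For $\sL=\cQ$, this submodule is $\cO_S$.
\end{prop}

\begin{proof}
We may work on a chart $V$, where $\sN$ is the common kernel of the $\partial_i$ on $\pi_*\sL$. Since $\sL$ has no $\h$-torsion, neither does $\sN$, and $\sN/\h^k\sN$ embeds in $\pi_*(\sL/\h^k\sL)$. The inverse limit of these quotients consists of sections of $\pi_*\sL$ that are killed by the $\partial_i$ modulo every power of $\h$. So it equals $\sN$, which is therefore complete.

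\smallskip
\emph{Step 1: the connection.}
Let $\nabla_i$ be the operator induced by $\partial_i$ on $\ol\sL$. By \eqref{eq:leibniz} and Lemma \ref{lem:chart}(3),
\[
\nabla_i(fs)=f\nabla_is+\frac{\partial f}{\partial z_i}\,s\qquad(f\in\cO_C).
\]
In particular $\nabla_i$ is $\cO_S$-linear. As $\langle w_i,w_j\rangle$ has negative degree, Lemma \ref{lem:J} gives $\langle w_i,w_j\rangle=\sum_rc_{ijr}w_r$ with $c_{ijr}\in\Gamma(V,\cA)$. That is,
\begin{equation}\label{eq:curvature}
[\partial_i,\partial_j]=\sum_rc_{ijr}\partial_r.
\end{equation}
On $\ol\cQ=\cO_C$ the operators $\nabla_i=\partial/\partial z_i$ commute. Applying \eqref{eq:curvature} to the function $z_r$ thus shows that $\ol c_{ijr}$ vanishes on $C$. Hence $c_{ijr}\sL\subseteq\h\sL$, and the $\nabla_i$ commute on $\ol\sL$ as well.

\smallskip
\emph{Step 2: Taylor's formula.}
The degrees of $F=\Gamma(V,\ol\sL)$ are bounded below and the $\nabla_i$ lower degrees, so they are locally nilpotent on $F$. Let $F^\nabla$ be their common kernel. In multi-index notation, put
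\[
P=\sum_\alpha\frac{(-z)^\alpha}{\alpha!}\nabla^\alpha.
\]
The Leibniz rule gives $\nabla_iP=0$, and the binomial theorem gives
\[
s=\sum_\alpha\frac{z^\alpha}{\alpha!}\,P\nabla^\alpha s\qquad(s\in F).
\]
So multiplication $\C[z_1,\dots,z_m]\otimes F^\nabla\to F$ is surjective. It is also injective: in a relation $\sum z^\alpha s_\alpha=0$, apply $\nabla^\alpha$ for a maximal $\alpha$ with $s_\alpha\neq0$. Under this isomorphism $\nabla_i$ becomes $\partial/\partial z_i$. Moreover $F^\nabla\cong F/(z_1,\dots,z_m)F$ is finitely generated over the coordinate ring of $\pi(C\cap V)$.

The $\nabla_i$ are $\cO_S$-linear, so all of this localizes on $S$. Thus their common kernel $\mathscr E\subseteq\pi_*\ol\sL$ is a coherent $\cO_S$-module, and $\pi^*\mathscr E\cong\ol\sL$. For $\sL=\cQ$ we have $\mathscr E=\cO_S$. Clearly $\ol\sN\subseteq\mathscr E$, and it remains to prove equality.

\smallskip
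\emph{Step 3: the Poincar\'e lemma.}
Let $O$ be a principal open subset of $\pi(C\cap V)$. Then $\pi^{-1}O$ is the intersection of $C$ with a principal open subset of $V$. By Lemma \ref{lem:basic}(1), the module $L=\Gamma(\pi^{-1}O,\sL)$ is complete, with reduction $\mathscr E(O)[z_1,\dots,z_m]$.

Lift a given element of $\mathscr E(O)$ to $s\in L$. Then $\partial_is\in\h L$ for all $i$. Suppose that $\partial_is=\h^kv_i$ with $k\geq1$ and $v_i\in L$. By \eqref{eq:curvature},
\[
\partial_iv_j-\partial_jv_i=\sum_rc_{ijr}v_r\in\h L.
\]
So $\sum\ol v_i\,dz_i$ is a closed polynomial one-form with coefficients in the vector space $\mathscr E(O)$. It is therefore exact: there is $v\in L$ with $\nabla_i\ol v=\ol v_i$ for all $i$. Then $\partial_i(s-\h^kv)\in\h^{k+1}L$. These corrections converge to a lift that is killed by every $\partial_i$. Hence $\ol\sN=\mathscr E$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:kashiwara}}\label{sec:proof}
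(1) Apply Proposition \ref{prop:key} to $\cQ$. It shows that $\cB$ is complete and without $\h$-torsion, and that $\ol\cB=\cO_S$. Let $a,b\in\cA$ locally represent two sections of $\cB$. Then $\langle a,b\rangle$ represents $\epsilon^{-1}$ times their commutator, and it reduces to $\{\ol a,\ol b\}|_C$. This is the bracket of Theorem \ref{thm:geometry}. The action of $\Gm$ on $\cB/\h^k\cB\subseteq\pi_*(\cQ/\h^k\cQ)$ is rational.

\smallskip
(2) Let $\sL$ be adapted. By Proposition \ref{prop:key} and the coherence criterion of Section \ref{sec:basics}, $\Ham(\sL)$ is a coherent $\cB$-module. It is a lattice, with rationality following as in (1).

Conversely, let $\sN$ be a lattice over $\cB$. Local presentations of $\sN$ by finite graded free modules show that $\Hamp(\sN)$ is coherent and equivariant. Its reduction is $\pi^*\ol\sN$. Since $\h$ is a non-zero-divisor on $\cB$ and $\cQ$, and $\pi$ is flat, at each point of $C$ we have
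\[
\operatorname{Tor}_1^{\cB}(\cQ,\ol\sN)=\operatorname{Tor}_1^{\cO_S}(\cO_C,\ol\sN)=0.
\]
So $\Hamp(\sN)$ has no $\h$-torsion. It is adapted because $\cQ$ is.

The counit $\Hamp\Ham(\sL)\to\sL$ reduces to \eqref{eq:key}, so it is an isomorphism by Lemma \ref{lem:basic}(3). By the triangle identity, $\Hamp$ takes the unit $\sN\to\Ham\Hamp(\sN)$ to an isomorphism. As $\pi$ is faithfully flat, the reduction of the unit is an isomorphism. Hence so is the unit.

Now invert $\h$. By Lemma \ref{lem:adapted}, the two functors preserve good modules, and the unit and counit are isomorphisms on them. An equivalence of abelian categories is exact, and it extends to the ind-categories.

\smallskip
(3) Choose an adapted lattice $\sL\subset\sM$, and put $\sN=\Ham(\sL)$ and $\Lambda=\Supp\sN$. By \eqref{eq:key} and Lemma \ref{lem:basic}(2), $\Supp\sM=\pi^{-1}\Lambda$. The fibers of $\pi$ have dimension $m$, and $\dim\X=\dim S+2m$. So $\sM$ is holonomic exactly when $\Ham(\sM)$ is.

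If $\sN_1$ is a reduced lattice in $\Ham(\sM)$, then $\Hamp(\sN_1)$ is a lattice in $\sM$ with reduction $\pi^*\ol{\sN_1}$. It is reduced because $\pi$ is smooth.

Conversely, let $\sL_1$ be a reduced lattice in $\sM$. After rescaling $\sL$, we may assume that $\sL\subseteq\sL_1\subseteq\h^{-k}\sL$ for some $k$. Let $\cI\subseteq\cB$ be the two-sided ideal of sections whose reduction vanishes on $\Lambda$. A section of $\cI$ is locally represented by a section of $\cA$ whose reduction vanishes on $\Supp\sM$. Hence $\h^{-1}\cI$ preserves $\Ham(\sL_1)=\Ham(\sM)\cap\pi_*\sL_1$. It follows that
\[
\sum_{j\geq0}(\h^{-1}\cI)^j\sN\subseteq\Ham(\sL_1)\subseteq\h^{-k}\sN.
\]
Since $\cB$ is Noetherian, this sum of coherent submodules stabilizes. It is a lattice in $\Ham(\sM)$ preserved by $\h^{-1}\cI$, that is, a reduced lattice.\qed

\section{The Cell Decomposition}\label{sec:cells}

Number the cells so that each $C_{\geq i}$ is closed. Then $C_i$ is a closed cell of $U_i=\X\smallsetminus C_{>i}$. Let $\cW_{S_i}$ be the quantization of $S_i$ obtained from $\cW_{U_i}$ by Theorem \ref{thm:kashiwara}(1).

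\begin{thm}\label{thm:cells}
Each $\Qcoh(\cW)_{C_{\geq i}}$ is a localizing subcategory of $\Qcoh(\cW)$. Restriction to $U_i$, followed by $\Ham$, induces equivalences
\begin{align*}
\Good{\cW}_{C_{\geq i}}\big/\Good{\cW}_{C_{>i}}&\simeq\Good{\cW_{S_i}},\\
\Qcoh(\cW)_{C_{\geq i}}\big/\Qcoh(\cW)_{C_{>i}}&\simeq\Qcoh(\cW_{S_i}).
\end{align*}
\end{thm}

\begin{proof}
A good module is supported on $C_{\geq i}$ exactly when its restriction to $U_i$ is supported on $C_i$. Theorem \ref{thm:restriction} therefore identifies the first quotient with $\Good{\cW_{U_i}}_{C_i}$. By Theorem \ref{thm:kashiwara}, this is equivalent to $\Good{\cW_{S_i}}$.

The remaining assertions follow from a general fact; see Krause \cite[\S2]{Kr}. If $\mathsf S$ is a Serre subcategory of an essentially small abelian category $\mathsf C$, then $\Ind\mathsf S$ is localizing in $\Ind\mathsf C$, and $\Ind\mathsf C/\Ind\mathsf S\simeq\Ind(\mathsf C/\mathsf S)$.
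\end{proof}

\end{document}
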